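# Wave Selection by an Obtuse Corner in the Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the complex Ginzburg-Landau equation in a wedge of opening $\pi-2\delta$ with Dirichlet walls. For every Benjamin-Feir stable pair of unequal dispersion coefficients, and for $\delta$ small enough, we prove that the corner supports a defect-free frozen state. The walls emit at an angle $\delta/J+O(\delta^2)$ to their normals, where $J$ is an explicit quotient of Gamma functions. Since $J<1$, the selected wave is not the plane wave along the bisector, and no shock forms. The waves from the two walls are joined by a fan of circular waves.

## I. INTRODUCTION.

A small piece of boundary can set the rhythm of a whole oscillatory medium. The standard model for this effect is the complex Ginzburg-Landau equation (CGLE)

$$\partial_tA=A+(1+i\alpha)\nabla^2A-(1+i\beta)|A|^2A . \tag{1}$$

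In one dimension, a wall with $A=0$ emits the wave of the standing hole of Nozaki and Bekki [1,2,3]. Eguíluz, Hernández-García and Piro [4] showed that a straight wall in two dimensions admits a one-parameter family of oblique waves. Their simulations indicated that a corner picks one member. They explained this heuristically, by matching the wall waves to a shock on the bisector, with a matching condition that contains an undetermined length. For quantitative purposes they used the approximation $k_1=k_2$, which means a plane wave along the bisector.

Other work concerns neighbouring questions. The stability of holes and hole lines is studied in [5,6,7], where [6] expands an adjoint mode near the Schrödinger limit. Circular obstacles are treated asymptotically in [8], and standing waves in bounded domains are obtained by perturbation or bifurcation in [9]. The closest rigorous results concern corners of almost planar fronts [10] and weak pacemakers [11]. We know of no published proof that a Dirichlet corner selects a wave, nor of a formula for that wave at finite $\beta-\alpha$.

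In this Paper we give both for nearly flat corners, with no smallness assumption on $\beta-\alpha$. Two ideas are borrowed: exponential weights for wave sources [12], and the energy method for rarefaction waves [13]. The main new ingredients are a closed form for the adjoint mode of the wall and an identity that excludes stationary modulations along it.

Section II states the result. Section III treats a single wall, Section IV constructs the corner solution, and Section V gives our conclusions.

## II. FROZEN STATES AND THE SELECTION LAW.

We assume $1+\alpha\beta>0$ and $\beta>\alpha$. The case $\beta<\alpha$ follows by complex conjugation. Define $a\in(0,\sqrt2)$, $N$ and $m$ by

$$\frac{3a}{2-a^2}=\frac{\beta-\alpha}{1+\alpha\beta},\qquad N=2-a^2+3ia,\qquad m=2(2-a^2)>0 .$$

For real $\kappa$ put $k^2=a^2+\kappa^2$ and $\Lambda^{-2}=2+\kappa^2-3a\alpha$. We have $\Lambda^{-2}>k^2$, because $2-a^2-3a\alpha=(2-a^2)(1+\alpha^2)/(1+\alpha\beta)$. As in the rescaling of [2,4], the frozen field

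$$A=\sqrt{1-\Lambda^2k^2}\;e^{-i\omega t}g(\Lambda\mathbf x),\qquad \omega=\beta-(\beta-\alpha)\Lambda^2k^2,$$

solves (1) exactly when

$$\mathcal N(g):=\Delta g+(2+\kappa^2+3ia)g-N|g|^2g=0 . \tag{2}$$

Let $x$ be the distance to a straight wall and $s$ the coordinate along it. The oblique waves of [4] are

$$g_0(x)e^{-i\kappa s},\qquad g_0(x)=\tanh x\,(\cosh x)^{-ia}. \tag{3}$$

Their group velocity makes an angle $\vartheta=\arctan(\kappa/a)$ with the normal.

In the wedge $\Omega=\{X>|Y|\tan\delta\}$ we take

$$x=X\cos\delta-|Y|\sin\delta,\qquad s=X\sin\delta+|Y|\cos\delta .$$

The rule $k_1=k_2$ then reads $\vartheta=\delta$. The correct coefficient involves

$$J(a)=\frac{\sqrt\pi}{2}\,\frac{\Gamma\!\big(\frac{3+\sqrt{1-6a^2}}2\big)\,\Gamma\!\big(\frac{3-\sqrt{1-6a^2}}2\big)}{\Gamma\!\big(\frac{7+\sqrt{1-24a^2}}4\big)\,\Gamma\!\big(\frac{7-\sqrt{1-24a^2}}4\big)} . \tag{4}$$

**Theorem.** *Let $0<a<\sqrt2$. Then $0<J<1$. For all sufficiently small $\delta>0$ there are $\kappa>0$ and a bounded solution $g$ of (2) in $\Omega$, even in $Y$, which vanishes on the walls and nowhere else, with the following properties.*

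*(i) Far along either wall, $g$ converges locally, up to a phase, to the wave (3), and*

$$\vartheta=\frac{\delta}{J(a)}+O(\delta^2). \tag{5}$$

*(ii) Put $\vartheta_*=\vartheta-\delta>0$, and let $\hat\varphi$ be the point of $[-\vartheta_*,\vartheta_*]$ nearest to the polar angle of $(X,Y)$. Then, uniformly as $x\to\infty$,*

$$|g|\to1,\qquad \nabla\arg g+k(\cos\hat\varphi,\sin\hat\varphi)\to0 .$$

In the original units, a flat wall at normal emission has $k_w^2=a^2/(2-3a\alpha)$ and frequency $\omega_w=\beta-(\beta-\alpha)k_w^2$. By (5), the corner imposes

$$\omega=\omega_w-(\beta-\alpha)\,k_w^2(1-k_w^2)\,\frac{\delta^2}{J^2}+O(\delta^3).$$

A converse to (5) is given in Section IV B.

## III. SOLUTIONS WITH A SINGLE WALL.

Write $T=\tanh x$, $S=1-T^2$ and $\psi_0=-a\log\cosh x$. Then $g_0=Te^{i\psi_0}$ and $g_0'=d\,e^{i\psi_0}$, with $d=S-iaT^2$. Perturbations $e^{i\psi_0}w$ of $g_0$, with $w(0)=0$, are governed by the real-linear operator

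$$Lw=w''-2iaTw'+2(1+ia)Sw-2NT^2\,\mathrm{Re}\,w .$$

Phase invariance gives $L(iT)=0$. Integrals in this Section run over $x>0$.

### A. The adjoint mode.

Let $\Theta$ solve

$$\Theta''+2T\Theta'+6a^2T^2\Theta=0,\qquad \Theta(0)=1,\quad\Theta'(0)=0 . \tag{6}$$

Both $\Theta$ and $\Theta'$ decay exponentially, since the limiting exponents are $-1\pm\sqrt{1-6a^2}$.

**Lemma 1.** *We have $\int S\Theta=J$ and $0<J<1$. The functional*

$$P[U+iV]=\frac{3a^2}{J}\int\Big(\frac{\Theta'}{2a}U+T\Theta V\Big)$$

*satisfies $PL=0$ and*

$$P[iT]=1,\qquad P[T]=-\frac{3a}2,\qquad P[d]=-\frac aJ,\qquad P[id]=0 . \tag{7}$$

*Proof.* In the variable $z=T^2$, Eq. (6) is hypergeometric. With $\mu=(1+\sqrt{1-6a^2})/2$ and $e_\pm=(1\pm\sqrt{1-24a^2})/4$,

$$\Theta=(1-z)^\mu\,{}_2F_1(\mu-e_+,\mu-e_-;\tfrac12;z).$$

We use the integral [14]

$$\int_0^1z^{c-1}(1-z)^{r-1}{}_2F_1(A,B;c;z)\,dz=\frac{\Gamma(c)\Gamma(r)\Gamma(c+r-A-B)}{\Gamma(c+r-A)\Gamma(c+r-B)},$$

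valid when $c$, $r$ and $c+r-A-B$ have positive real parts. Since $\int S\Theta=\frac12\int_0^1z^{-1/2}\Theta\,dz$, it gives (4).

The Gamma functions in (4) have positive arguments or occur in conjugate pairs, so $J>0$. By (6), the Sonin function $\Theta^2+\Theta'^2/(6a^2T^2)$ decreases from $1$. Hence $|\Theta|<1$ for $x>0$, and $J<\int S=1$.

Put $\Pi=\Theta'/2a$, so that $\Pi'=-2T\Pi-3aT^2\Theta$. Both $\Pi$ and $T\Theta$ vanish at $0$. The equations for $PL=0$ are

$$(T\Theta)''+2ST\Theta-2a(T\Pi)'-2aS\Pi=0,$$
$$\Pi''+(2S-mT^2)\Pi+2a(T^2\Theta)'+(2aST-6aT^3)\Theta=0,$$

and both follow by substitution.

Integrating (6) gives $3a^2\int T^2\Theta=J$. Together with $\int T\Theta'=-J$, this gives the first two values in (7). Integrating (6) against $T$ gives $3\int S\Theta'-6a^2\int T^3\Theta=-2$, which is the third. The integrand of the fourth is $\frac12(T^2\Theta)'$. ∎

### B. Absence of stationary modulations.

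A stationary modulation with wavenumber $\ell$ along the wall solves $Lw=\lambda w$ with $\lambda=\ell^2$. Its exponents $\nu$ at $x=\infty$ are the roots of

$$(\nu^2-\lambda)(\nu^2-\lambda-m)+4a^2\nu(\nu+3)=0 .$$

For $\lambda>0$ no root is imaginary: the imaginary part forces $\nu=0$, where the polynomial equals $\lambda(\lambda+m)$. Two roots therefore lie in each half-plane, as they do for large $\lambda$. For $\lambda=0$ the roots are $0$, $-2$ and $1\pm\sqrt{1-6a^2}$.

We can thus choose $\eta\in(0,1)$, as small as we like, so that the two right-hand roots have real part above $3\eta$ for all $\lambda\ge0$, and $\Theta,\Theta'=O(e^{-3\eta x})$.

**Lemma 2.** *Let $\lambda\ge0$, $Lw=\lambda w$, $w(0)=0$ and $e^{-\eta x}w\in L^2$. Then $w=0$ if $\lambda>0$, and $w$ is a real multiple of $iT$ if $\lambda=0$.*

*Proof.* The function $w=U+iV$ decays exponentially, apart from a multiple of $iT$ when $\lambda=0$. In either case $U$ decays, and so do

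$$G=U'+2TU,\qquad B=2a(TV'-SV+aT^2U),\qquad D=2a\lambda V/T+6a^2G .$$

The eigenvalue equation gives

$$G'=2TG-B+\lambda U,\qquad B'=T^2D,\qquad D'=\lambda(B/T^2-2a^2U)+6a^2G' .$$

Consider

$$Q=6a^2G'^2+T^2D^2-\lambda B^2/T^2+a^2\lambda\,(4BU-2\lambda U^2-4U'^2-8U^2).$$

Differentiation yields

$$Q'=24a^2TG'^2+12a^2S(G^2)'+2TSD^2+2\lambda SB^2/T^3+24a^2\lambda TU'^2 .$$

Since $B=O(x^3)$ at the wall, $Q(0)=-4a^2\lambda G(0)^2$. Integrating, and using $2/a^2\ge1$, we get

$$(12+4\lambda)G(0)^2\ge\int\Big[24TG'^2+24TSG^2+24\lambda TU'^2+TSD^2+\lambda\frac{SB^2}{T^3}\Big]. \tag{8}$$

On the other hand, integrating $(S^2G^2)'=2S^2G(\lambda U-B)$ gives $G(0)^2=2\int S^2GB-8\lambda\int TS^2U^2$. The left side of (8) is therefore at most

$$\int\big[(24+8\lambda)S^2GB-96\lambda TS^2U^2\big]. \tag{9}$$

Because $T^2S\le\frac14$,

$$24S^2GB\le24TSG^2+6S^3B^2/T,$$
$$8S^2GB\le SB^2/T^3+16T^3S^3G^2\le SB^2/T^3+8TU'^2+32TS^2U^2 .$$

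The Cauchy-Schwarz inequality applied to $B=\int_0^xT^2D$ gives $B^2\le\frac{T^4}{4S^2}\int TSD^2$. Hence $\int S^3B^2/T\le\frac1{16}\int TSD^2$.

Comparing (8) with (9) leaves $\int(24TG'^2+\frac58TSD^2)\le0$. So $G$, $D$, $B$ and $U$ vanish. It follows that $V/T$ is constant and $\lambda V=0$. ∎

On the half-plane $x>0$, $y\in\mathbb R$, we use the norms

$$\|w\|=\|e^{-\eta x}w\|_{H^1_0},\qquad \|F\|_{-1}=\|e^{-\eta x}F\|_{H^{-1}} .$$

**Lemma 3.** *If $PF=0$, there is a unique $w$ with $Pw=0$ and $(L+\partial_y^2)w=F$, and $\|w\|\le C\|F\|_{-1}$.*

*Proof.* Two exponents lie on each side of $\mathrm{Re}\,\nu=\eta$, and there are two real boundary conditions. So $L-\lambda$ is Fredholm of index zero in the weighted space, for every $\lambda\ge0$. By Lemma 2 and $P[iT]=1$, it is invertible on $\ker P$. The bound on the inverse is uniform, by continuity for bounded $\lambda$ and by coercivity for large $\lambda$. Now take the Fourier transform of $(U,V)$ in $y$. ∎

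## IV. SOLUTIONS IN PRESENCE OF A CORNER.

We first solve a modified equation, with cut-offs in the nonlinear terms, in a space that allows growth away from the walls. This determines $\kappa$. We then prove that the cut-offs never act. The constants are chosen in the order $\eta$, then $\varepsilon\le\eta$, then $\delta\le\varepsilon$.

### A. The modified equation.

The coordinates $(x,y)$, with $y=Y$, map $\Omega$ onto a half-plane. Put $\tau=\sin\delta$, $c=\cos\delta$ and $\sigma=\operatorname{sgn}y$, so that $\sigma'$ is twice the Dirac mass. The symbols $\nabla$ and $\Delta$ keep their Euclidean meaning. Thus

$$\Delta w=w_{xx}+w_{yy}-\tau[(\sigma w_x)_y+(\sigma w_y)_x],\qquad \Delta x=-\tau\sigma',\qquad\Delta s=c\sigma' .$$

Let $\chi(x)$ be smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. We seek

$$g=g_*E(x,\zeta),\qquad g_*=g_0(x)e^{-i\kappa s+ih(y)},\qquad E=1+\zeta+\chi(x)(e^\zeta-1-\zeta). \tag{10}$$

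The unknowns are $\kappa$, the odd function $u=h'\in H^1(\mathbb R)$, and the even function $w=T\zeta$. The residual of $g_*$ is

$$R:=T\mathcal N(g_*)/g_*=iT(u'-\kappa c\sigma')+T(2\kappa c\sigma u-u^2)-\tau(\sigma'+2i\sigma u)d .$$

By (7),

$$PR=u'-3a\kappa c\,\sigma u+\tfrac{3a}2u^2-c(\kappa-\kappa_0)\sigma',\qquad \kappa_0=\frac aJ\tan\delta . \tag{11}$$

The source on the bisector cancels at $\kappa=\kappa_0$. This is the origin of (5).

For $x\le1$, Eq. (2) reads

$$(L+\partial_y^2)w+R+R_1+R_2=0, \tag{12}$$

where

$$R_1=-\tau[(\sigma w_x)_y+(\sigma w_y)_x]+i(a\tau T-\kappa c)(2\sigma w_y+\sigma'w),$$

$$R_2=iu'w+2iu(w_y-\tau\sigma w_x)+[2(\kappa c-a\tau T)\sigma u-u^2]w-N(T|w|^2+2Tw\,\mathrm{Re}\,w+|w|^2w).$$

For $x>1$ we divide (2) by $g_*E_\zeta$ and obtain

$$\Delta\zeta+2\nabla\log g_*\cdot\nabla\zeta-2NT^2\mathrm{Re}\,\zeta+R/T+\mathcal G=0, \tag{13}$$

with

$$\mathcal G=\frac{E_{\zeta\zeta}\nabla\zeta\cdot\nabla\zeta+2E_{x\zeta}\nabla x\cdot\nabla\zeta+E_{xx}+E_x(\Delta x+2\nabla x\cdot\nabla\log g_*)}{E_\zeta}+\frac RT\Big(\frac E{E_\zeta}-1\Big)-NT^2\Big[(|E|^2-1)\frac E{E_\zeta}-2\,\mathrm{Re}\,\zeta\Big].$$

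Multiplied by $T$, Eq. (13) is (12) with the last term of $R_2$ replaced by $T\mathcal G-Rw/T$.

Every term of $\mathcal G$ either vanishes to second order in $(\zeta,\nabla\zeta)$ or is $R$ times a function vanishing at $\zeta=0$. For $x\ge2$,

$$\mathcal G=\nabla\zeta\cdot\nabla\zeta-NT^2(e^{2\mathrm{Re}\,\zeta}-1-2\,\mathrm{Re}\,\zeta),$$

which does not contain $\mathrm{Im}\,\zeta$ undifferentiated.

The *modified equation* is obtained as follows. Inside $\mathcal G$, we replace the real and imaginary parts of $\zeta$, $\partial_X\zeta$ and $\partial_Y\zeta$ by their nearest points in $[-\varepsilon,\varepsilon]$.

### B. Selection at the walls.

**Proposition.** *For small $\varepsilon$ and $\delta$, the modified equation has a solution with*

$$\|u\|_{H^1}+\|w\|=O(\delta),\qquad \kappa=\kappa_0+O(\delta^2).$$

*It satisfies $|\zeta|+|\nabla\zeta|=O(\delta)$ for $1\le x\le3$.*

*Proof.* Put $\gamma=3a\kappa_0c$, which is comparable to $\delta$, and write (12) as

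$$(L+\partial_y^2)w+iT(u'-\gamma\sigma u)+F=0 .$$

By (11), $PF=f-c(\kappa-\kappa_0)\sigma'$, where

$$f=-3ac(\kappa-\kappa_0)\sigma u+\tfrac{3a}2u^2+P(R_1+R_2).$$

For even distributions define

$$\|f\|_*=\inf\big\{\|f_1\|_{\rm meas}+\delta^{1/2}\|f_2\|_{L^2}+\delta^{-1/2}\|f_3\|_{L^2}:\ f=f_1+f_2'+f_3\big\},$$

where $f_1$ is a finite measure. Measure triples by $\delta^{-1/2}|\kappa|+\|u\|_{H^1}+\|w\|$. Consider two triples at distance $\mathfrak d$ from each other, in the ball of radius $\varrho\le\delta^{1/2}$ about $(\kappa_0,0,0)$. We claim that

$$\|F-\tilde F\|_{-1}\le C(\varepsilon+\delta^{1/2})\mathfrak d,\qquad \|f-\tilde f\|_*\le C(\delta+\varrho)\mathfrak d . \tag{14}$$

For the first bound, the cut-off second-order terms have Lipschitz constant $C\varepsilon$. A change of $\kappa$ costs $\delta^{1/2}\mathfrak d$. Every other term has a coefficient $O(\delta)$ or is at least quadratic. These terms are estimated by $\|u\|_\infty\le C\|u\|_{H^1}$, by $\sup_y\|e^{-\eta x}w\|_{L^2_x}\le C\|w\|$, and by $H^1\subset L^6$ in the strip $x\le1$.

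For the second bound, we go through the terms of $f$.

- The term $(\kappa-\kappa_0)\sigma u$ is placed in $f_3$.
- The terms linear in $w$ have coefficients $O(\delta)$. They project to derivatives of $L^2$ functions, to Dirac masses, or to expressions $\sigma q'$ with $\|q\|_{H^1}\le C\|w\|$. The last equal $(\sigma q)'-q(0)\sigma'$.
- The remaining terms are at least quadratic and are placed in $f_1$. The kernel of $P$ is $O(e^{-3\eta x})$, so it absorbs the weights of two factors.

This proves (14).

Let $K=(1-\partial_y^2)^{-1}$, so that $K\sigma'=e^{-|y|}$. Define a map by

$$\kappa_{\rm new}=\kappa_0+\frac{1+\gamma}c\int_0^\infty e^{-\gamma y}Kf\,dy,$$

$$u_{\rm new}(y)=\int_y^\infty e^{-\gamma(y'-y)}K\big[f-c(\kappa_{\rm new}-\kappa_0)\sigma'\big](y')\,dy'\qquad(y>0),$$

$$w_{\rm new}=iT\,KPF-(L+\partial_y^2)^{-1}(F-iT\,PF).$$

The first line makes $u_{\rm new}(0)=0$, so the odd extension of $u_{\rm new}$ lies in $H^1$. At a fixed point,

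$$u'-\gamma\sigma u=-KPF,\qquad (L+\partial_y^2)w=iT\,KPF-F,$$

so the modified equation holds.

Young's inequality, one integration by parts for $f_2$, and Lemma 3 give the linear bounds

$$|\kappa_{\rm new}-\kappa_0|+\delta^{1/2}\|u_{\rm new}\|_{H^1}\le C\|f\|_*,\qquad\|w_{\rm new}\|\le C\|F\|_{-1}.$$

At the centre of the ball, $f=0$ and $\|F\|_{-1}=O(\delta)$. By (14), the map contracts a ball of radius $O(\delta)$. At its fixed point $\|f\|_*=O(\delta^2)$, which gives the estimate for $\kappa$.

It remains to prove the pointwise bound. Since $\|KPF\|_{H^1}=O(\delta)$, both $u$ and $u'$ are uniformly $O(\delta)$. In $\frac12<x<4$, the Laplacian of $\zeta$ is the sum of three parts: terms $O(|\zeta|+|\nabla\zeta|+\delta)$, polynomial terms that are $O(\delta^2)$ in every $L^p$, and a density $O(\delta)(1+|\zeta|)$ on the line $y=0$. Interior estimates bound $\zeta$ by $O(\delta)$ in $W^{1,p}$ for all finite $p$. The density is then Hölder continuous, and the potential of such a density has a bounded gradient. ∎

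**A converse.** The value of $\kappa$ does not depend on the construction. Take any solutions of (2) of the form (10) on which the cut-offs do not act, with $\kappa=O(\delta)$ and $\varrho=\|u\|_{H^1}+\|w\|=o(\delta^{1/2})$. Apply $P$ to (12) and integrate against $e^{-\gamma|y|}$, which annihilates $u'-\gamma\sigma u$. The estimates above give

$$|\kappa-\kappa_0|\le C\big(\delta^{1/2}\varrho+\varrho^2+\delta^{-1/2}\varrho\,|\kappa-\kappa_0|\big).$$

Hence $\vartheta/\delta\to1/J$ for every such family.

### C. The fan in the far field.

By the Proposition and $J<1$, the angle $\vartheta_*=\vartheta-\delta$ is positive and comparable to $\delta$. In this subsection, $C$ and $c_0>0$ depend only on $a$, while the constants in $O(\delta)$, $O(\delta^{1/2})$ and $O(\delta^{1/4})$ may also depend on $\eta$.

**Step 1: a comparison field.** Let $(r,\varphi)$ be polar coordinates centred at $(-1/\delta,0)$, and let $\Sigma=\{|\varphi|\le\vartheta_*\}$. In $\Omega$ we have $r\ge1/\delta$, and the width of $\Sigma$ is comparable to $\delta r$. Define

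$$\psi_f=-kr\ \text{ in }\Sigma,\qquad \psi_f=-kr\cos(|\varphi|-\vartheta_*)\ \text{ outside }\Sigma .$$

Then $|\nabla\psi_f|=k$ and $\Delta\psi_f=-k1_\Sigma/r$. Outside $\Sigma$ we have $\nabla\psi_f=-a\nabla x-\kappa\nabla s$. The function $p=\partial_Y\psi_f$ is $O(\delta)$, and

$$p_Y=-k\cos^2\!\varphi\;1_\Sigma/r\le0 . \tag{15}$$

Let $\chi_\Sigma$ be a smooth even cut-off supported in $\Sigma$, equal to $1$ outside edge layers of fixed width. Let $\tilde x$ be $x$ with $|Y|$ smoothed on $|Y|\le1$. Put

$$\rho_f=-\frac{k\chi_\Sigma}{6ar},\qquad b(x)=\log T-ia\log(1+e^{-2x}),\qquad g_f=e^{\rho_f+i\psi_f+b(\tilde x)} .$$

Outside $\Sigma\cup\{|Y|\le1\}$, this is the exact wave (3) up to a phase. Inside that set, the terms of $\mathcal N(g_f)/g_f$ containing $b$ add up to $O(\delta e^{-2x})$. The other terms are

$$-m\rho_f+i(\Delta\psi_f-6a\rho_f)+O(|\nabla\rho_f|+|\nabla^2\rho_f|+\rho_f^2).$$

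Apart from $-m\rho_f$, they are $O(1/r)$ in the edge layers and $O(1/r^2)$ in the rest of $\Sigma$. Hence

$$\mathcal N(g_f)/g_f=-m\rho_f+e_0,\qquad\|e_0\|_{L^2(x>2)}=O(\delta^{1/2}). \tag{16}$$

This residual is also $O(\delta)$ pointwise, and it tends to zero as $X\to\infty$.

**Step 2: equations for the difference.** In $x>2$ write $g=g_fe^{\rho+i\theta}$, and put $\mathcal S=|\rho|+|\nabla\rho|+|\nabla\theta|$. The Proposition gives

$$\|e^{-\eta x}\mathcal S\|_{L^2(x>2)}=O(\delta). \tag{17}$$

Written for $\log g$, Eq. (13) has no sources on the bisector. Its modified nonlinearity has Lipschitz constant $C\varepsilon$ and is unmodified at $g_f$. Everywhere in $x>2$, therefore,

$$(\Delta-2ia\partial_X)(\rho+i\theta)-2N\rho=m\rho_f-e_0+O\big((\varepsilon+e^{-2x})\mathcal S\big). \tag{18}$$

We prove by induction on $n=0,1,\dots$ that the cut-offs do not act for $X\le n$. The case $n=0$ is empty. Assume the statement for $n$.

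Let $W(X)=\min(1,e^{-4\eta(X-n)})$. Let $\chi_0$ be a smooth even cut-off with bounded derivatives, equal to $0$ for $x\le3$ and to $1$ for $x\ge5$. Write $\langle\cdot\rangle=\iint W\chi_0^2\,(\cdot)\,dX\,dY$.

By (17), (18) and interior $H^2$ estimates, all the integrals below converge. For the same reason, every term in which a derivative falls on $\chi_0$ is $O(\delta)$.

Put $v=\theta_Y$, and let $\hat v$ be its truncation to $[-2\varepsilon,2\varepsilon]$. Then $\hat v=v$ for $X\le n$. With $H(p)=-\sqrt{k^2-p^2}$, so that $\partial_X\psi_f=H(p)$, define

$$\mathcal H=H(p+\hat v)-H(p),\qquad j=-\frac{m\rho_f}{2H(p)},\qquad M=\theta_X-\mathcal H-j .$$

These satisfy

$$|\mathcal H|\le C\varepsilon|v|,\qquad|\nabla\mathcal H|\le C\varepsilon|\nabla v|+C|v|1_\Sigma/r,\qquad |j|\le C1_\Sigma/r,\qquad\|\nabla j\|_{L^2}=O(\delta^{1/2}).$$

We claim that

$$\Delta\rho-m\rho+2aM=e_1,\qquad \Delta\theta-2a(\rho_X+3\rho)=e_2, \tag{19}$$

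where

$$|e_1|+|e_2|\le C\varepsilon\big(|\rho|+|\nabla\rho|+|M|+|v|1_{X>n}\big)+C|v|1_\Sigma/r+e,\qquad\langle e^2\rangle=O(\delta).$$

For $X>n$ this follows from (18), because $\langle1_{X>n}1_\Sigma/r^2\rangle=O(\delta)$.

For $X\le n$ the true equation holds and $\mathcal S\le C\varepsilon$. The terms $e_0$, $e^{-2x}\mathcal S$ and $\nabla\rho_f\cdot\nabla\theta$ go into $e$. The only term without one of these bounds, or a factor $\rho$ or $\nabla\rho$, is the following one in the real part:

$$2\nabla\psi_f\cdot\nabla\theta+|\nabla\theta|^2=(M+j)\big(2H(p)+M+j+2\mathcal H\big).$$

Here $2H(p)j$ cancels the source $m\rho_f$, and $2H(p)M=-2aM+O(\delta)M$. The rest is bounded by $C(\varepsilon|M|+j^2+|j||v|)$, and $j^2$ goes into $e$. This proves the claim.

**Step 3: the energy estimate.** Put

$$\mathcal D=\langle\rho^2+|\nabla\rho|^2+M^2+|\nabla^2\theta|^2\rangle,\qquad \mathcal V=\big\langle(4\eta1_{X>n}+1_\Sigma/r)\,v^2\big\rangle .$$

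Since $\delta\le\varepsilon\le\eta$, we have $\langle e_1^2+e_2^2\rangle\le C\eta(\mathcal D+\mathcal V)+O(\delta)$. We derive four inequalities.

(a) Multiply $v_X=\partial_Y(\mathcal H+j+M)$ by $v$ and integrate. With $\mathcal A(p,v)=\int_0^v\mathcal H\,dv$, we have $v_Y\mathcal H=\partial_Y\mathcal A-p_Y\mathcal A_p$. Convexity of $H$ gives $\mathcal A_p\ge0$ everywhere, and $\mathcal A_p\ge c_0v^2$ for $X\le n$. By (15), and since $1/r\le\eta$,

$$c_0\mathcal V+\langle v_YM\rangle+\langle v_Yj\rangle\le O(\delta).$$

This is where $J<1$ is used.

(b) Write $v_Y=\Delta\theta-M_X-\mathcal H_X-j_X$. By (19), $M\Delta\theta$ equals $(m\rho-\Delta\rho)(\rho_X+3\rho)$ plus terms containing $e_1$ or $e_2$. Integration by parts gives

$$\langle(m\rho-\Delta\rho)(\rho_X+3\rho)\rangle\ge3\langle m\rho^2+|\nabla\rho|^2\rangle-C\eta\mathcal D-O(\delta),$$

and $|\langle MM_X\rangle|\le2\eta\mathcal D+O(\delta)$. With the bounds on $\nabla\mathcal H$ and $\nabla j$,

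$$\langle v_YM\rangle\ge c_0\langle\rho^2+|\nabla\rho|^2\rangle-C\eta^{1/2}(\mathcal D+\mathcal V)-O(\delta).$$

(c) The identity $|\nabla^2\theta|^2=(\Delta\theta)^2+2\partial_X(v\theta_{XY})-2\partial_Y(v\theta_{XX})$ gives

$$\langle|\nabla^2\theta|^2\rangle\le C\langle(\Delta\theta)^2\rangle+C\eta\mathcal V+O(\delta).$$

The second equation in (19) bounds $\Delta\theta$. Multiply the first by $M$, integrate $M\Delta\rho$ by parts, and use $|\nabla M|\le C(|\nabla^2\theta|+|v|1_\Sigma/r+|\nabla j|)$. This bounds $\langle M^2\rangle$ by the same quantities. For small $\eta$ we obtain

$$\mathcal D\le C\langle\rho^2+|\nabla\rho|^2\rangle+C\eta\mathcal V+O(\delta).$$

(d) The function $j$ is not in $L^2$, so we integrate $\langle v_Yj\rangle$ by parts in $Y$. The bounded part of $\Sigma$ on which $\chi_0\ne1$ contributes $O(\delta)$. On each remaining vertical section of $\Sigma$, the total variation of $j$ is at most $C/r$. Since $v$ is odd, on that section

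$$\sup v^2\le2\int|vv_Y|\,dY\le C\sqrt r\int(v_Y^2+v^2/r)\,dY .$$

Therefore

$$|\langle v_Yj\rangle|\le C\Big(\int_{1/\delta}^\infty r^{-3/2}dr\Big)^{1/2}(\mathcal D+\mathcal V)^{1/2}+O(\delta)\le C\delta^{1/4}(\mathcal D+\mathcal V)^{1/2}+O(\delta).$$

Combining (a)–(d), with $\eta$ fixed small enough in terms of $a$, we find

$$\mathcal D+\mathcal V=O(\delta^{1/2})\quad\text{uniformly in }n . \tag{20}$$

**Step 4: the induction closes.** By (17) and (20), $\mathcal S$ is $O(\delta^{1/4})$ in $L^2$ on the set $n-1\le X\le n+2$, $x>2$. Indeed, $\mathcal V$ controls $v$ for $X>n$, and $\mathcal D$ controls $v_X$, which carries the bound to $X>n-1$. The derivative $\theta_X$ equals $M+\mathcal H+j$.

Interior estimates for (18) now give $\mathcal S=O(\delta^{1/4})$ pointwise for $n\le X\le n+1$, $x\ge3$. There $|\mathrm{Re}\,\zeta|+|\nabla\zeta|<\varepsilon$ if $\delta$ is small. The Proposition covers $x\le3$. So the cut-offs never act, and $g$ is a bounded solution of (2).

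**Step 5: limits.** Statement (i) follows from the Proposition, because $u\in H^1$ and $\|w\|<\infty$.

Letting $n\to\infty$ in (20) shows that $\rho$, $\nabla\rho$, $M$ and $\nabla v$ lie in $L^2(x>5)$. Also, $v$ is bounded in $L^2$ on unit vertical strips. Since $\sup_Yv^2\le2\|v\|_{L^2_Y}\|v_Y\|_{L^2_Y}$, the $L^2$ norm of $\mathcal S$ on unit discs tends to zero as $x\to\infty$. By (18), $\mathcal S\to0$ uniformly. This proves (ii).

**Step 6: absence of defects.** For $x\ge1$, the form (10) shows that $g\neq0$. Suppose that $g$ had interior zeros with $x\le1$ along a sequence $\delta\to0$.

If these zeros stay bounded, flatten the wedge by the conformal map $(X+iY)^{\pi/(\pi-2\delta)}$. The Jacobian factor in the transformed equation is locally bounded in every $L^p$ as $\delta\to0$, and $g$ is locally bounded in $H^1$. So $g$ is locally bounded in $W^{2,4}$ up to the boundary. If the zeros escape to infinity, a rigid motion gives the same bound.

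In both cases $g$ converges in $C^1$, up to a phase, to $g_0$. Since $g_0\ne0$ for $x>0$ and $g_0'(0)=1$, this is a contradiction. The Theorem is proved. ∎

## V. CONCLUSIONS.

We have proved that a nearly flat Dirichlet corner acts as a pacemaker throughout the Benjamin-Feir stable region with $\alpha\ne\beta$. The selected wave is given by (4) and (5), with no adjustable length.

The result also corrects the picture proposed in [4] for such corners. Expanding (4) gives

$$J=1-\big(\tfrac92-6\log2\big)a^2+O(a^4),$$

so the rule $k_1=k_2$ is recovered as $\beta-\alpha\to0$. At any fixed $\beta\neq\alpha$, however, that rule underestimates the emission angle already at first order in $\delta$. The two wall waves move apart instead of colliding, and circular waves fill the sector of half-angle $(1/J-1)\delta+O(\delta^2)$ between them.

The admissible range of $\delta$ depends on $a$ and is not explicit, so right angles are not covered. Neither is the region $1+\alpha\beta\le0$. We make no claim of dynamical stability, and for large $a$ the emitted wave is itself Eckhaus unstable.
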